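# Failure of Regret Matching and Exp3 Selection for Monte Carlo Tree Search in Simultaneous Move Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous move Monte Carlo tree search (SM-MCTS) runs a bandit algorithm for each player at each node and updates it with the sampled payoffs. Hannan consistency of these algorithms does not imply convergence to a Nash equilibrium, but the known counterexample uses algorithms built for that purpose. Kovařík and Lisý conjectured that the two standard choices, regret matching and Exp3, have unbiased payoff observations, so that their limiting error vanishes with the exploration rate. We disprove this conjecture. There is a fixed game with two inner nodes in which, for every sufficiently small exploration rate, regret matching with positive probability stays exploitable by a fixed constant forever. With one more level, the probability can be made arbitrarily close to one. For Exp3 tuned in the usual way to a budget of $T$ iterations, we prove that the worst-case exploitability is at least of order $1/\log T$. Both failures occur from the standard initialization.

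## 1 Introduction

When two no-regret learners play a zero-sum matrix game, their average strategies approach the set of Nash equilibria. SM-MCTS applies this principle separately at every node of a game tree. It needs neither counterfactual values nor estimates of subgame values, which makes it attractive in practice.

Whether it is sound has been unclear. Shafiei et al. (2009) showed that UCB selection fails already in a matrix game. Lisý et al. (2013) proved convergence for Hannan consistent selection when averages are propagated in place of samples.

Kovařík and Lisý (2018), cited below as KL, analyzed the unmodified algorithm. They constructed Hannan consistent policies that deliberately synchronize across nodes and miss the equilibrium. They also showed that an additional property, *unbiased payoff observations* (UPO), restores convergence. On the basis of experiments, they conjectured that regret matching and Exp3 have this property. This conjecture and the speed of convergence were left open.

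### 1.1 Contributions

Theorem 4.1 shows that **standard SM-MCTS with regret matching can stay away from equilibrium**. Neither the game nor the lower bound on exploitability depends on the exploration rate $\gamma$. Removing the exploration from the output does not help. Corollary 4.5 deduces that regret matching is not UPO, and that the probability of failure can be arbitrarily close to one.

Theorem 5.1 and Corollary 5.2 concern Exp3 with $\gamma$ of order $T^{-1/2}$. This tuning gives error $O(T^{-1/2})$ in matrix games. With a second stage, the worst-case error is $\Omega(1/\log T)$, so **the budget needed to guarantee a given error is exponential in its inverse**. We do not determine the limiting behavior of Exp3 for fixed $\gamma$.

### 1.2 Article outline

Section 2 describes the algorithms and related work. Section 3 introduces our games and their mean dynamics. Sections 4 and 5 treat regret matching and Exp3, and Section 6 lists open problems. Four technical lemmas are proved in the appendix.

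## 2 Background

### 2.1 Simultaneous move games and SM-MCTS

A game is a finite tree. At each inner node, both players choose an action, and the pair determines the next node. A leaf pays $u\in[0,1]$ to player 1 and $1-u$ to player 2. If $v$ is the value of the game, the *exploitability* of a strategy of player 2 is
$$\operatorname{expl}(\sigma_2)=\max_{\sigma_1}u(\sigma_1,\sigma_2)-v .$$
In an $\eta$-Nash equilibrium it is at most $2\eta$.

SM-MCTS keeps one *learner* for each player at each node. An iteration descends from the root, with each learner sampling its action independently. Every learner on the path is then updated with its player's leaf payoff. The first visit to a node only adds it to memory and ends with a random rollout.

The output $\bar\sigma(t)$ assigns to each node the average of the distributions used there in the first $t$ iterations. The *denoised* output is $(\bar\sigma(t)-\gamma\cdot\text{uniform})/(1-\gamma)$.

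### 2.2 Selection policies

We use Algorithms 3 and 4 of KL. Consider a learner with $K$ actions that samples action $i$ from a distribution $\mu$ and receives reward $\varrho$. All statistics start at zero.

*Exp3* (Auer et al. 2002) plays
$$\mu_j=(1-\gamma)\frac{e^{\gamma G_j/K}}{\sum_l e^{\gamma G_l/K}}+\frac\gamma K$$
and adds $\varrho/\mu_i$ to $G_i$.

*Regret matching* (Hart and Mas-Colell 2001) plays uniformly if no regret is positive, and otherwise plays
$$\mu_j=(1-\gamma)\frac{R_j^+}{\sum_lR_l^+}+\frac\gamma K .$$
Its update is $\Delta R=\varrho\,(\mathbf 1_i/\mu_i-\mathbf 1)$, where $\mathbf 1_i$ is a unit vector and $\mathbf 1$ is the all-ones vector. In particular, $\mu\cdot\Delta R=0$ at every step.

As noted by KL, both policies are $\gamma$-Hannan consistent and guarantee exploration. Their Theorem 5.12 states that if a policy is $\eta$-Hannan consistent, guarantees exploration and is $\eta$-UPO, then in games of depth $D$ the output almost surely approaches the set of $(12(2^D-1)-8D)\eta$-equilibria. This is the only fact about UPO that we need.

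### 2.3 Relation to Markov games and periodic games

The convergent algorithms for zero-sum Markov games of Bai et al. (2020) and Cai et al. (2023) feed their learners slowly updated value estimates. Zhang et al. (2022) observed numerically that using current policy values instead can slow convergence in a two-layer game.

Mertikopoulos et al. (2018) proved recurrence of regularized learning in zero-sum games with an interior equilibrium, and we use their conserved divergence in Section 5. Fiez et al. (2021) showed that time averages can miss the equilibrium when payoffs vary periodically. Their oscillation is imposed from outside, and their learners are noiseless. In our setting the payoffs are fixed, so the oscillation must be generated by the search and must survive sampling.

## 3 Application of Mean Dynamics to SM-MCTS

At each node of our games, a player has a *main* action and $k$ identical *side* actions. These $m=k+1$ actions are called *good*. In Section 4 there is also one *bad* action. Let $K_1,K_2$ be the numbers of actions, and let $\alpha$ equal 1 on main actions and 0 on side actions. The *stage game* with parameters $(v,a,p^*,q^*,\ell)$ has payoffs
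$$
u(i,j)=\begin{cases}v+a(\alpha(i)-p^*)(\alpha(j)-q^*)&\text{if both actions are good,}\\ v-K_1\ell&\text{if only $i$ is bad,}\\ v+K_2\ell&\text{if only $j$ is bad,}\\ v&\text{if both are bad.}\end{cases}
$$
Its value is $v$. The players guarantee it by using only good actions and choosing the main ones with probabilities $p^*$ and $q^*$.

The root $I$ is a stage game with $v=p^*=q^*=\frac12$, one side action per player, and $a=a_I>0$. Its (main, main) entry is replaced by a second stage game $J$ with the same value, $\frac12+\frac{a_I}4$. The whole game therefore has value $\frac12$.

Suppose that $\sigma_2$ plays the main action at $I$ with probability $\bar y$. Player 1 can respond with the main action at $I$ and optimal play at $J$, so
$$\operatorname{expl}(\sigma_2)\ge \tfrac{a_I}{2}\left(\bar y-\tfrac12\right).\tag{3.1}$$
Denoising does not decrease $\bar y$ when $\bar y\ge\frac12$. In both counterexamples it is thus enough to keep $\bar y$ above $\frac12$.

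We now turn to regret matching. Let $Q_i$ be a learner's expected reward for action $i$ under the current strategies, and let $V=\mu\cdot Q$. The expected change of its regrets in one visit is $\dot R_i=Q_i-V$. Call a state *regular* if all good regrets are positive and all bad regrets are negative.

In a regular state, let $R_{\rm s}$ be the mean side regret. Define $\rho>0$, $|\theta|<\pi/2$ and $w$ by
$$\big(R_{\rm main}+kR_{\rm s},\ \sqrt k\,(R_{\rm main}-R_{\rm s})\big)=m\rho(\cos\theta,\sin\theta),\qquad w=\sin\theta .$$
Before exploration is added, the main action has probability $p=(1+\sqrt k\tan\theta)/m$. Put
$$\Delta=Q_{\rm main}-Q_{\rm s},\qquad L=pQ_{\rm main}+(1-p)Q_{\rm s}-\tfrac1K\textstyle\sum_iQ_i .$$

**Lemma 3.1.** *In regular states, $\dot R_i=Q_i-V$ implies*
$$\dot\rho=\gamma L\cos\theta,\qquad \rho\dot w=\tfrac{\sqrt k}{m}\Delta-\gamma Lw\cos\theta .$$

*Proof.* We have $m\rho^2=R_{\rm main}^2+kR_{\rm s}^2$ and $pQ_{\rm main}+(1-p)Q_{\rm s}-V=\gamma L$. Differentiation gives $m\rho\dot\rho=(R_{\rm main}+kR_{\rm s})\gamma L$, which is the first equation. The second follows by differentiating $m\rho w=\sqrt k(R_{\rm main}-R_{\rm s})$. ∎

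Let $n_t$ be the number of visits to $J$. Let $Z_t$ be the vector of all good regrets of the four learners, divided by $n_t$. Write $x,y$ for the probabilities of the main actions at $I$, including exploration. Since $J$ is visited with probability $xy$, in regular states we have, locally uniformly in $Z_t$,
$$\mathbb E[Z_{t+1}-Z_t\mid\text{past}]=\frac{xy}{n_t}F(Z_t)+O(n_t^{-2}),\qquad |Z_{t+1}-Z_t|=O(n_t^{-1}).\tag{3.2}$$
The constants depend on $\gamma$. The smooth field $F$ has components $Q_i-V-Z_i$ at $J$ and $(Q_i-V)/(xy)-Z_i$ at $I$.

We call $Z'=\gamma F(Z)$ the *mean flow* and denote its time by $\tau$. Angle brackets denote averages over one period of a periodic solution.

## 4 Insufficiency of Regret Matching for Convergence

**Theorem 4.1.** *There are a game $G$ with two inner nodes, of sizes $3\times3$ and $5\times3$, and constants $c,\gamma_0>0$ with the following property. For every $\gamma\in(0,\gamma_0)$, SM-MCTS with regret matching satisfies*
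$$\Pr\Big[\liminf_{t\to\infty}\operatorname{expl}(\bar\sigma_2(t))\ge c\Big]>0 .$$
*The same holds for the denoised output.*

The mechanism has three parts. First, exploring the bad actions makes the good regrets grow linearly, so they can outgrow the sampling noise. Second, the side actions destabilize the equilibrium at $J$ and create an attracting cycle. Third, when $J$ pays well, player 1 moves toward it and player 2 moves away. The resulting negative correlation at $I$ shifts the average strategies. The parameter $\gamma$ sets the time scale of the cycle, but the amplitude does not shrink with it.

### 4.1 The game

We choose constants $b,\kappa,\varepsilon,\delta$ in this order, all independently of $\gamma$. The two nodes are:

| Node | $(k_1,k_2)$ | $v$ | $a$ | $\ell$ | $p^*$ | $q^*$ |
|---|---|---|---|---|---|---|
| $I$ | $(1,1)$ | $\frac12$ | $\delta\kappa$ | $\delta$ | $\frac12$ | $\frac12$ |
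| $J$ | $(3,1)$ | $\frac12+\frac{\delta\kappa}4$ | $\delta\varepsilon$ | $\delta\varepsilon$ | $\frac{1+\sqrt3\,b}4$ | $\frac12$ |

### 4.2 Deterministic version of the counterexample

Consider $J$ first. Index the players by $i=1,2$, and let $p,q$ be their main probabilities before exploration. Put $\theta_1^*=\arctan b$ and $\theta_2^*=0$; these angles correspond to $p^*$ and $q^*$. Set $r_i=\rho_i/(\gamma n\ell\cos\theta_i^*)$ and $\lambda_i=L_i/\ell$. By Lemma 3.1, the mean flow at $J$ is
$$
r_i\cos\theta_i^*\,w_i'=\frac{\sqrt{k_i}}{m_i}\frac{\Delta_i}{\ell}-\gamma\lambda_iw_i\cos\theta_i,\qquad
r_i'=\gamma\Big(\lambda_i\frac{\cos\theta_i}{\cos\theta_i^*}-r_i\Big),\tag{4.1}
$$
where
$$\Delta_1/\ell=(1-\gamma)(q-\tfrac12),\qquad \Delta_2/\ell=-(1-\gamma)(p-p^*)-\tfrac\gamma5(1-4p^*).$$
The expected payoff of a visit to $J$ is $v+\delta\varepsilon f$, with $f=(p-p^*)(q-\frac12)+O(\gamma)$. Neither (4.1) nor $f$ depends on $\kappa,\varepsilon,\delta$, and both are smooth at $\gamma=0$.

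**Lemma 4.2.** *For some $b\in(\sqrt2,\sqrt3)$ and all small $\gamma\ge0$, system (4.1) has a periodic solution with $r_i>0$ and $0<p,q<1$. The solution and its period $\Pi_\gamma$ depend smoothly on $\gamma$. For $\gamma>0$, its three nontrivial Floquet multipliers lie in the open unit disc. For $\gamma=0$, we have $\langle f\rangle=0$ and $f\not\equiv0$.*

From now on, $f(\tau)$ is evaluated along this solution. We reuse $w_i,\theta_i,r_i,\lambda_i$ for the learners at $I$, with $r_i=\rho_i/(\gamma n\delta)$ and $\lambda_i=L_i/\delta$. Writing $x_0=\frac12-\frac\gamma6$, we have
$$x=x_0+\tfrac{1-\gamma}2\tan\theta_1,\qquad y=x_0+\tfrac{1-\gamma}2\tan\theta_2 .$$
The mean flow at $I$, which does not depend on $\delta$, is
$$
\begin{aligned}
xy\,r_1w_1'&=\tfrac12\big(\kappa(y-x_0)+\varepsilon fy\big)-\gamma\lambda_1w_1\cos\theta_1,\\
xy\,r_2w_2'&=-\tfrac12\big(\kappa(x-x_0)+\varepsilon fx\big)-\gamma\lambda_2w_2\cos\theta_2,\\
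r_i'&=\gamma\big(\lambda_i\cos\theta_i/(xy)-r_i\big).
\end{aligned}\tag{4.2}
$$

**Lemma 4.3.** *There are $\kappa,\varepsilon\in(0,1)$ and $\beta>\frac12$ such that, for all small $\gamma\ge0$, system (4.2) has a $\Pi_\gamma$-periodic solution with $r_i>0$ and $|\theta_i|<\pi/4$, depending smoothly on $\gamma$. For $\gamma>0$, its four Floquet multipliers lie in the open unit disc. For $\gamma=0$,*
$$\Big\langle\frac{y-\beta}{xy}\Big\rangle>0 .\tag{4.3}$$

These two solutions, with equal side regrets, form a periodic orbit $\Gamma$ of the mean flow. The flow at $J$ does not depend on the state of $I$, and differences between side regrets decay like $e^{-\gamma\tau}$. Hence all nontrivial multipliers of $\Gamma$ lie in the open unit disc, and $\Gamma$ attracts nearby points exponentially.

Two further properties hold for small $\gamma$.

1. All coordinates of $\Gamma$ are positive and at most $C\gamma\delta$, with $C$ independent of $\gamma$ and $\delta$.
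2. Every learner has $Q_{\rm bad}-V<0$ on $\Gamma$. Indeed, at $\gamma=0$ this difference is at most $-2\delta\varepsilon$ at $J$ and at most $-\delta$ at $I$.

### 4.3 Sampled version of the counterexample

We follow the usual principle of stochastic approximation that a reachable attractor is approached with positive probability (see Benaïm 1999). Our step sizes are random and the dynamics are only locally smooth, so we give a direct proof.

**Lemma 4.4.** *There is $\delta>0$ such that, for all small $\gamma>0$ and every $z\in\Gamma$, some infinite sequence of paths from the root to a leaf drives $n_t$ to infinity, $Z_t$ to $z$, and all four bad regrets to $-\infty$.*

*Proof of Theorem 4.1.* Fix a small $\gamma>0$. The constants $c_1,C_1,C_2$ below may depend on it.

**Step 1: The process converges to $\Gamma$ with positive probability.** Let $\phi_s$ be the mean flow, and put
$$U(Z)=\int_0^{s_0}\operatorname{dist}(\phi_sZ,\Gamma)^2\,ds .$$
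Near $\Gamma$, this function is smooth and comparable to $\operatorname{dist}(Z,\Gamma)^2$. Its derivative along the flow is $\operatorname{dist}(\phi_{s_0}Z,\Gamma)^2-\operatorname{dist}(Z,\Gamma)^2$. For large $s_0$, this is at most a negative multiple of $U$.

Choose $\eta>0$ so small that, on the neighborhood $\{U\le\eta\}$ of $\Gamma$, all coordinates are positive and each $Q_{\rm bad}-V$ is bounded above by a negative constant. Start from a regular state in this neighborhood with $n$ large. Stop when $U>\eta$ or when a bad regret becomes nonnegative.

Until then, (3.2), Taylor's formula and $xy\ge\gamma^2/9$ give
$$\mathbb E[U(Z_{t+1})-U(Z_t)\mid\text{past}]\le-\frac{c_1U(Z_t)}{n_t}+\frac{C_1}{n_t^2}.$$
The expected change of $1/n_t$ is $-xy/(n_t(n_t+1))$. So for large $C_2$, the stopped process $U(Z_t)+C_2/n_t$ is a nonnegative supermartingale. Each bad regret has bounded increments and uniformly negative drift. The stopped process $e^{sR_{\rm bad}}$ is therefore also a supermartingale for some $s>0$.

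By Lemma 4.4, some finite sequence of paths leads to a regular state where all five supermartingales are as small as we wish. This sequence has positive probability, because every action always has probability at least $\gamma/5$. From such a state, the maximal inequality shows that with probability at least $\frac12$ we never stop.

On that event, almost surely, $n_t\to\infty$, the sequence $U(Z_t)$ converges, and $\sum_tU(Z_t)/n_t<\infty$. Since $n_t\le t$, the limit is zero.

**Step 2: The average strategy is biased.** Along $\Gamma$, put $h=(y-\beta)/(xy)$ and
$$\chi(\tau)=\gamma\int_0^\infty e^{-\gamma s}h(\tau-s)\,ds .$$
Both $h$ and its period are bounded uniformly in $\gamma$, so $\chi=\langle h\rangle+O(\gamma)$. By (4.3), $\chi>0$ for small $\gamma$. Extend $\chi$ smoothly to a neighborhood of $\Gamma$. On $\Gamma$ it satisfies $\chi+\nabla\chi\cdot F=h$.

Near $\Gamma$, the sequence $n_t\chi(Z_t)$ has bounded increments with conditional mean
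$$xy\,(\chi+\nabla\chi\cdot F)(Z_t)+O(1/n_t).$$
On the event from Step 1, this mean is $y_t-\beta+o(1)$. The strong law for martingales gives
$$\sum_{s\le t}(y_s-\beta)=n_t\chi(Z_t)+o(t).$$
Thus $\liminf\bar y_t\ge\beta$. By (3.1), the theorem holds with $c=\delta\kappa(\beta-\frac12)/2$, which does not depend on $\gamma$. ∎

### 4.4 Consequences

**Corollary 4.5.** *Let $c,\gamma_0$ be as in Theorem 4.1.*

1. *If $0<\gamma<\min(\gamma_0,c/41)$, regret matching is not $(c/41)$-UPO. In particular, it is not $\gamma$-UPO.*
2. *For every $\gamma\in(0,\gamma_0)$ and $\eta>0$, there is a game of depth three in which $\liminf_t\operatorname{expl}(\bar\sigma_2(t))\ge c$ with probability at least $1-\eta$.*

*Proof.* (1) Otherwise, Theorem 5.12 of KL with $D=2$ would give $\limsup_t\operatorname{expl}(\bar\sigma_2(t))\le40c/41$ almost surely in $G$.

(2) Add a new root at which player 1 chooses one of $N$ copies of $G$. Every copy is visited infinitely often. Indexed by their own visits, the searches in the copies are independent runs in $G$. For large $N$, at least one of them fails with probability at least $1-\eta$. A best response can choose that copy. ∎

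## 5 Speed of Convergence with Exp3

Let $G_\kappa$ be the game from Section 3 with one side action per player at each node and no bad actions. Take $a=\kappa$ at $I$. At $J$, take $a=\frac14$ and $p^*=q^*$, an absolute constant slightly above $\frac12$.

**Theorem 5.1.** *There are constants $c,C>0$ such that the following holds whenever*
$$0<\kappa\le c,\qquad T\le e^{c/\kappa},\qquad \frac{C}{\kappa T}\le\gamma\le\frac{c}{\sqrt T}.$$
*With probability at least $\frac34$, SM-MCTS with Exp3 in $G_\kappa$ satisfies $\operatorname{expl}(\bar\sigma_2(T))\ge c\kappa$. The same holds for the denoised output.*

**Corollary 5.2.** *Fix $A>0$ and let $\gamma=A/\sqrt T$. For all large $T$, there is a game with an initial chance move and two $2\times2$ nodes in which $\operatorname{expl}(\bar\sigma_2(T))\ge c_A/\log T$ with probability at least $\frac23$. Here $c_A>0$ depends only on $A$. For $A\le c$, the chance move is unnecessary.*

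*Proof.* Let $\kappa=c/\log T$. For $A\le c$, apply the theorem directly. Otherwise, enter $G_\kappa$ with probability $\pi_0=c^2/(2A^2)$, and end the game with payoff $\frac12$ with the remaining probability.

With probability tending to one, the number $T'$ of visits to $G_\kappa$ lies in $[\pi_0T/2,\,2\pi_0T]$. It is independent of the randomness inside $G_\kappa$, so the theorem applies with $T'$ in place of $T$. The chance move multiplies exploitability by $\pi_0$. ∎

For Exp3, an almost conserved quantity takes the place of the attracting cycle. We obtain it from the exponentially accurate averaging of Neishtadt (1984). Appendix D proves the version with a parameter that we need.

**Lemma 5.3.** *Let $\mathcal D$ be the product of a closed disc of points $(\xi,\zeta)$, a circle of angles $\psi$, and a compact interval of values $E$. Let $H(\xi,\zeta,\psi,E)$ and $\omega(E)>0$ be real-analytic near $\mathcal D$, and let $\bar H$ be the mean of $H$ over $\psi$. There is $c'>0$ such that, for small $\kappa$, some function $\Lambda$ has derivative $O(e^{-c'/\kappa})$ along*
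$$\xi'=\kappa\,\partial_\zeta H,\qquad \zeta'=-\kappa\,\partial_\xi H,\qquad\psi'=\omega(E),\qquad E'=0,$$
*and satisfies $\|\Lambda-\bar H\|_{C^2}=O(\kappa)$. Both estimates hold on a fixed neighborhood of $\mathcal D$.*

*Proof of Theorem 5.1.* For each learner, consider $\frac\gamma2(G_{\rm main}-G_{\rm side})$. Denote these numbers by $s_1,s_2$ at $I$ and $s_3,s_4$ at $J$. Initially $s=0$. In this proof, $x,y,p,q$ are their images under $s\mapsto e^s/(1+e^s)$, that is, the main probabilities before exploration.

Put $f=\frac14(p-p^*)(q-p^*)$. On bounded sets, the increments of $s$ are $O(\gamma)$ and have conditional mean $\frac\gamma2B(s)+O(\gamma^2)$, where
$$B=\Big(\kappa(y-\tfrac12)+fy,\ \ -\kappa(x-\tfrac12)-fx,\ \ \tfrac14xy(q-p^*),\ \ -\tfrac14xy(p-p^*)\Big).$$
Write $B\Psi$ for the derivative of a function $\Psi$ along $B$.

**Step 1: Coordinates.** Let $d(s)$ be $\log(1+e^s)-p^*s$ minus its minimum. Define
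$$E=d(s_3)+d(s_4),\qquad \Phi=\tfrac12\big(d(s_3)-d(s_4)\big),$$
$$\xi=\log\tfrac{1+e^{s_1}}2-\Phi,\qquad \zeta=\log\tfrac{1+e^{s_2}}2+\Phi .$$
Differentiation gives
$$BE=0,\qquad B\Phi=xyf,\qquad B\xi=\kappa x(y-\tfrac12),\qquad B\zeta=-\kappa y(x-\tfrac12).\tag{5.1}$$
Initially $\xi=\zeta=0$ and $E=E_0:=2d(0)>0$. We have $E_0\to0$ as $p^*\to\frac12$.

Under the field $B/(xy)$, the pair $(s_3,s_4)$ follows a Hamiltonian flow around the level curves of $E$. Choose an analytic angle $\psi$ with $\psi'=\omega(E)$. Exchanging $s_3$ and $s_4$ preserves the time measure on each curve and negates $\Phi$, so $\langle\Phi\rangle=0$.

In Morse coordinates for $d$, the curves are circles and $\Phi=\frac E2\cos2\vartheta$, where $\vartheta$ is the polar angle. The time measure tends to the uniform measure in $\vartheta$ as $E\to0$. Hence $\langle\Phi^2\rangle=(\frac18+o(1))E^2$, uniformly for $p^*$ near $\frac12$.

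Let
$$P(X)=\int_0^X\Big(1-\frac1{2-e^{-s}}\Big)ds=\tfrac12X^2+O(X^3).$$
Since $2x=2-e^{-(\xi+\Phi)}$ and $2y=2-e^{-(\zeta-\Phi)}$, the field $B/(xy)$ has the form in Lemma 5.3 with
$$H=P(\xi+\Phi)+P(\zeta-\Phi)-\langle P(\Phi)+P(-\Phi)\rangle .$$
Take $\mathcal D=\{|E-E_0|\le E_0/2,\ \xi^2+\zeta^2\le E_0^{5/2}\}$. On this set, with absolute implied constants,
$$\bar H=\tfrac12(\xi^2+\zeta^2)+O(E_0^3),\qquad (x-\tfrac12)(y-\tfrac12)=-\tfrac14\Phi^2+O(E_0^{9/4}).$$
Fix $p^*$ so close to $\frac12$ that $\bar H\ge E_0^{5/2}/3$ where $\xi^2+\zeta^2=E_0^{5/2}$, and that throughout $\mathcal D$,
$$\tfrac15\le xy\le\tfrac13,\qquad\langle\Phi^2\rangle\ge \frac{E_0^2}{40},\qquad -2(x-\tfrac12)(y-\tfrac12)\ge\frac{\Phi^2}2-\frac{E_0^2}{400}.\tag{5.2}$$
Let $\Lambda$ be given by Lemma 5.3. Integration in $\psi$ also gives a smooth function $\chi(E,\psi)$ with $B\chi=xy(\Phi^2-\langle\Phi^2\rangle)$.

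**Step 2: The process stays in $\mathcal D$.** The functions $\Psi\in\{E,\Lambda,\xi,\chi\}$ have $C^2$ norms bounded independently of $\kappa$. Stop the process at its first exit from $\mathcal D$. By Taylor's formula,
$$\Psi(s(t))-\Psi(0)-\frac\gamma2\sum_{j<t}B\Psi(s(j))\tag{5.3}$$
is a martingale of variance $O(\gamma^2t)$ plus a term $O(\gamma^2t+\gamma)$. The $O(\gamma)$ accounts for the iterations that add the nodes to memory. By Doob's inequality, with probability at least $\frac34$, (5.3) is $O(\gamma\sqrt T)$ for all four functions and all $t\le T$. We work on this event.

For $c\le c'$, we have $\gamma Te^{-c'/\kappa}\le c$. So both $E$ and $\Lambda$ change by $O(c)$, and $\bar H$ remains $O(c)$. An exit would require $|E-E_0|>E_0/2$ or $\bar H\ge E_0^{5/2}/3-O(\gamma)$. For small $c$, neither is possible.

**Step 3: The average strategy is biased.** Let $\operatorname{avg}$ denote the average over the $T$ iterations. Applying (5.3) to $\xi$ and $\chi$, and using (5.1) and (5.2), we get
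$$\operatorname{avg}\,x(y-\tfrac12)=O\Big(\frac1{\kappa\gamma T}\Big),\qquad \operatorname{avg}\,\Phi^2\ge\frac{3E_0^2}{200}-O\Big(\frac1{\gamma T}\Big).$$
The identity $y-\frac12=2x(y-\frac12)-2(x-\frac12)(y-\frac12)$ and (5.2) now give
$$\operatorname{avg}\,y-\tfrac12\ge\frac{E_0^2}{200}-O\Big(\frac1{\kappa\gamma T}\Big)\ge\frac{E_0^2}{400}$$
for large $C$. Exploration multiplies this bias by $1-\gamma$. Inequality (3.1) finishes the proof, after decreasing $c$ if necessary. ∎

## 6 Conclusion

The payoff observation bias identified by KL does not require specially designed selection policies. Regret matching and Exp3 produce it on their own, already with two inner nodes. The table compares our bounds with the guarantee for SM-MCTS-A, the variant that updates the learners with averaged payoffs.

| Algorithm | Worst-case exploitability at bounded depth |
|---|---|
| SM-MCTS-A, either policy, fixed $\gamma$ | $O(\gamma)$ in the limit (KL, Theorem 5.4) |
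| SM-MCTS, regret matching, small fixed $\gamma$ | at least a constant in the limit (Theorem 4.1) |
| SM-MCTS, Exp3, $\gamma=A/\sqrt T$ | $\Omega(1/\log T)$ at time $T$ (Corollary 5.2) |

### 6.1 Open problems and future work

The limiting behavior of Exp3 with fixed $\gamma$ remains open. So does the question whether the game in Corollary 5.2 can be chosen independently of $T$. For regret matching, we do not know whether a single game causes failure almost surely. Our constants are small, and the size of the effect in games played in practice is unknown. Finally, our counterexamples do not cover variants of regret matching that store mean payoffs of joint actions.

## Appendix

### A Proof of Lemma 4.2

Put $\varphi_i=\theta_i-\theta_i^*$ and $(b_1,b_2)=(b,0)$, and define
$$c_i=\frac{\cos\theta_i}{\cos\theta_i^*}=\cos\varphi_i-b_i\sin\varphi_i,\qquad E=\sum_ir_i(1-\cos\varphi_i).$$

**Step 1: The averaged system.** Writing $(p_1,p_2)=(p,q)$, we have
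$$\partial_{w_i}E=r_i\frac{\sin\varphi_i}{\cos\theta_i}=r_i\cos\theta_i^*\,\frac{m_i}{\sqrt{k_i}}\,(p_i-p_i^*).$$
Together with (4.1) and the identity $\sin\varphi_i\sin\theta_i+\cos\varphi_i\cos\theta_i=\cos\theta_i^*$, this gives
$$E'=\gamma\Big[\sum_i\lambda_i(c_i-1)-E-\tfrac15(1-4p^*)(q-\tfrac12)\Big].$$
At $\gamma=0$, the $r_i$ are constant and $w'$ is a constant positive multiple of $(\partial_{w_2}E,-\partial_{w_1}E)$. The small level curves of $E$ are therefore periodic orbits. The time measure on them is proportional to $dw_1\,dw_2/dE$.

Also at $\gamma=0$,
$$\lambda_1=1+(q-\tfrac12)\big(p-p^*-\tfrac15(1-4p^*)\big),\qquad\lambda_2=1-(p-p^*)(q-\tfrac12).$$
Since $q-\frac12$ is proportional to $w_1'$, its product with any function of $w_1$ has mean zero. The same is true of $p-p^*$ times any function of $w_2$. In particular $\langle f\rangle=0$. Moreover $f\not\equiv0$, because the orbits encircle $(p^*,\frac12)$.

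Let $g_i(E,r)=\langle c_i\rangle-1$. By the preceding paragraph, the average of $(r_1',r_2',E')/\gamma$ over an unperturbed orbit is
$$\big(1+g_1-r_1,\ \ 1+g_2-r_2,\ \ g_1+g_2-E\big).\tag{A.1}$$

**Step 2: Expansion of $g_i$.** Let $Y_i=2\sin(\varphi_i/2)$ and $h_i=E/r_i$. Then $E=\frac12\sum_i r_iY_i^2$, so the orbit is
$$Y_1=\sqrt{2h_1}\cos\vartheta,\qquad Y_2=\sqrt{2h_2}\sin\vartheta .$$
The time measure is proportional to $D_1D_2\,d\vartheta$, where $D_i=c_i\,d\varphi_i/dY_i$. We have
$$D_i=1-b_iY_i-\tfrac38Y_i^2+O(Y_i^4),\qquad c_i-1=-\tfrac12Y_i^2-b_iY_i\big(1-\tfrac18Y_i^2\big)+O(Y_i^5).$$
The resulting integrals are analytic and even in $\sqrt E$, so $g_i$ is analytic at $E=0$.

Under uniform $\vartheta$, monomials that are odd in either variable have mean zero. The means of $Y_i^2$, $Y_i^4$ and $Y_1^2Y_2^2$ are $h_i$, $\frac32h_i^2$ and $\frac12h_1h_2$. Thus $D_1D_2$ has mean $1-\frac38(h_1+h_2)+O(E^2)$. With $j=3-i$, the mean of $(c_i-1)D_1D_2$ is
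$$-\tfrac12h_i+\tfrac9{32}h_i^2+\tfrac3{32}h_ih_j+b_i^2h_i\big(1-\tfrac3{16}(h_1+h_2)\big)+O(E^3).$$
Dividing, we obtain
$$g_i=(b_i^2-\tfrac12)h_i+\tfrac3{32}h_i(h_i-h_j)+\tfrac3{16}b_i^2h_i(h_1+h_2)+O(E^3).$$

**Step 3: A stable zero.** For small $E$, the first two components of (A.1) vanish on a smooth curve
$$r_i=1+(b_i^2-\tfrac12)E+O(E^2).$$
On this curve, the third component equals
$$(b^2-2)E+\Big(\tfrac38b^2-(b^2-\tfrac12)^2-\tfrac14\Big)E^2+O(E^3).\tag{A.2}$$
At $b^2=2$, the quadratic coefficient is $-\frac74$. For $b^2$ slightly above 2, (A.2) therefore has a zero $E_*\sim\frac47(b^2-2)$ with negative derivative. Its orbit is small, so $0<p,q<1$ on it.

As $b^2\downarrow2$, the eigenvalues of the Jacobian of (A.1) at this zero tend to $-1,-1,0$. By the Schur complement formula, the determinant is $1+o(1)$ times the derivative of (A.2), so it is negative. The eigenvalue near zero is therefore real and negative. Fix such a $b$.

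**Step 4: Return to $\gamma>0$.** In the variables $(r,E)$, the return map of (4.1) to a transversal is
$$\mathrm{id}+\gamma\,\Pi(r,E)\cdot\text{(A.1)}+O(\gamma^2),$$
where $\Pi(r,E)$ is the unperturbed period. Apply the implicit function theorem to the displacement of this map divided by $\gamma$. It gives a fixed point that is smooth in $\gamma$. Its multipliers are $1+\gamma\Pi_0\nu+o(\gamma)$, where $\nu$ ranges over the eigenvalues from Step 3. They lie in the open unit disc for small $\gamma>0$. ∎

### B Proof of Lemma 4.3

Fix $\kappa\in(0,1)$ such that $\Omega=\kappa/4$ satisfies $\Omega\Pi_0<\pi$.

**Step 1: Existence.** For $\varepsilon=0$, direct calculation gives
$$\lambda_{1,2}=1\pm\tfrac{\kappa(1-\gamma)}4\tan\theta_1\tan\theta_2 .$$
Hence $w=0$, $r_i=x_0^{-2}$ is a rest point. The linearized equations for $w$ are
$$w_1'=(1-\gamma)\Omega w_2-\gamma w_1,\qquad w_2'=-(1-\gamma)\Omega w_1-\gamma w_2 .\tag{B.1}$$

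For general $(\gamma,\varepsilon)$, the period map has the form $(w,r)\mapsto(W,\ r+\gamma S)$, with $W$ and $S$ smooth in all variables. At $\gamma=\varepsilon=0$, we have $W(0,r)=0$ and $S_i(0,r)=\Pi_0(4-r_i)$. At $r=(4,4)$, the eigenvalues $e^{\pm\mathrm i\Omega\Pi_0}$ of $W_w$ are not real.

The Jacobian of $(W-w,S)$ is thus block triangular and invertible. The implicit function theorem gives a periodic solution that is smooth in $(\gamma,\varepsilon)$ and equals the rest point when $\varepsilon=0$.

**Step 2: Stability, uniformly in $\gamma$.** At $\gamma=0$, the $r_i$ are constant, and $xy\,w_i'$ does not depend on $w_i$. The flow therefore preserves the measure $xy\,dw_1dw_2$. It follows that $\det W_w=1$ at the fixed point, and the two nonreal multipliers have modulus one for every small $\varepsilon$.

These multipliers are simple, hence smooth in $(\gamma,\varepsilon)$. Their modulus can therefore be written as $1+\gamma M(\gamma,\varepsilon)$ with $M$ continuous. By (B.1), $M(0,0)=-\Pi_0<0$.

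The other two multipliers are $1+\gamma\nu$, where
$$\det\Big(S_r-\nu\,\mathrm{Id}-S_w\big(W_w-(1+\gamma\nu)\mathrm{Id}\big)^{-1}W_r\Big)=0 .$$
At $\gamma=\varepsilon=0$ we have $W_r=0$, and this equation reads $(\nu+\Pi_0)^2=0$. By Rouché's theorem, it has two roots near $-\Pi_0$ for small parameters. So all four multipliers lie in the open unit disc whenever $\gamma>0$ and $(\gamma,\varepsilon)$ is in a fixed neighborhood of the origin.

**Step 3: Bias.** Set $\gamma=0$, $X=1/x-2$ and $Y=1/y-2$. System (4.2) becomes
$$2r_1x\,w_1'=-\tfrac\kappa2Y+\varepsilon f,\qquad 2r_2y\,w_2'=\tfrac\kappa2X-\varepsilon f .$$
The left sides are derivatives of periodic functions, and $\langle f\rangle=0$. Thus $\langle X\rangle=\langle Y\rangle=0$, and
$$\Big\langle\frac{y-\beta}{xy}\Big\rangle=2-\beta\big(4+\langle XY\rangle\big).\tag{B.2}$$

Write $X=\varepsilon X_1+O(\varepsilon^2)$ and $Y=\varepsilon Y_1+O(\varepsilon^2)$. We have $X=-2w_1+O(w_1^2)$, $Y=-2w_2+O(w_2^2)$ and $r_i=4+O(\varepsilon)$. Therefore
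$$X_1'=\Omega Y_1-\tfrac12f,\qquad Y_1'=-\Omega X_1+\tfrac12f .$$
Put $N_\pm=X_1\pm Y_1$. Then $\langle N_+\rangle=0$, $N_+'=-\Omega N_-$ and $N_-'=\Omega N_+-f$. If $N_-$ vanished identically, so would $N_+$ and $f$. Hence $\langle N_-^2\rangle>0$.

Wirtinger's inequality gives
$$\langle N_+^2\rangle\le\Big(\frac{\Omega\Pi_0}{2\pi}\Big)^2\langle N_-^2\rangle<\langle N_-^2\rangle .$$
So $4\langle X_1Y_1\rangle=\langle N_+^2\rangle-\langle N_-^2\rangle<0$. Fix $\varepsilon>0$ small enough for Steps 1 and 2 and such that $\langle XY\rangle<0$. Then (B.2) is positive for some $\beta>\frac12$. ∎

### C Proof of Lemma 4.4

Choose $\delta$ so small that all payoffs lie in $[\frac14,\frac34]$ and $|z|\le\gamma/72$ on $\Gamma$. By property 1 in Section 4.2, this choice does not depend on $\gamma$. First use finitely many iterations to add both nodes to memory.

**Step 1: A corrective action.** Fix a learner, write $z$ for its part of the target, and put $e=R_{\rm good}-nz$. Action $i$ with reward $\varrho$ changes $R_{\rm good}$ by $\varrho v_i$. Here $v_i=\mathbf 1_i/\mu_i-\mathbf 1$ for good $i$, and $v_{\rm bad}=-\mathbf 1$. The numbers $A_i=e\cdot v_i$ satisfy
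$$\sum_i\mu_iA_i=0,\qquad e_i=\mu_i(A_i-A_{\rm bad})\quad\text{for good }i.$$

Let $M=-\min_iA_i\ge0$. The first identity gives $\mu_i|A_i|\le M$ for every $i$, so $|A_{\rm bad}|\le5M/\gamma$. The second then gives
$$|e|\le4M+5M/\gamma\le9M/\gamma .$$
Call an action that minimizes $A_i$ *corrective*. Whatever the other learners do, we have $\varrho\ge\frac14$ and $\Delta n\in\{0,1\}$. A corrective action therefore gives $e\cdot\Delta e\le-\gamma|e|/72$. Every action gives $|\Delta e|\le C_\gamma$ for some constant $C_\gamma$. So a corrective action reduces $|e|$ by at least $\gamma/100$ once $|e|$ is large.

**Step 2: The good regrets.** Fix an integer $N>1+100C_\gamma/\gamma$. Let all learners choose corrective actions, except that in every $N$-th iteration both learners at $I$ play their main actions. Then each $e$ stays bounded, and $n_t\ge t/N-O(1)$. Hence $Z_t\to z$.

**Step 3: The bad regrets.** Put $a=\mu_{\rm good}/\mu_{\rm bad}$. From $\mu\cdot\Delta R=0$ we get
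$$\Delta R_{\rm bad}=-(a\cdot z)\,\Delta n-a\cdot\Delta e .$$
The vector $a$ is bounded, and $a\cdot z\ge\frac\gamma5\sum_iz_i>0$. By Step 2, the positive regrets eventually sum to at least a positive multiple of $n$. So $a$ changes by $O(1/n)$ per update, whatever the sign of $R_{\rm bad}$.

Since $e$ is bounded and $t=O(n)$, summation by parts gives $\sum a\cdot\Delta e=O(\log n)$. Therefore
$$R_{\rm bad}\le-\frac{\gamma n}5\sum_iz_i+O(\log n)\longrightarrow-\infty .\qquad∎$$

### D Proof of Lemma 5.3

We divide $H$ by $\omega$ and use $\psi$ as time, multiplying the result by $\omega(E)$ at the end. Extend all functions to a fixed complex neighborhood of $\mathcal D$, and use supremum norms. Only the domain of $(\xi,\zeta)$ shrinks during the iteration.

Write the current Hamiltonian as $\kappa(g+h)$, where $g$ does not depend on $\psi$ and $h$ has mean zero. Let $\Theta_s$ be the flow in $(\xi,\zeta)$, at frozen $(\psi,E)$, of the Hamiltonian $\kappa\int_0^\psi h$. This flow is periodic in $\psi$. The symplectic substitution $\Theta_1$ replaces $g+h$ by
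$$g\circ\Theta_1+h\circ\Theta_1-\int_0^1h\circ\Theta_s\,ds .$$

On a domain shrunk by $d$, Cauchy's estimate shows that $\Theta_s$ moves points by at most $C\kappa\|h\|/d$ for $s\le1$, provided this is at most $d/2$. The new function thus differs from $g$ by at most
$$C\,\frac{\kappa\|h\|}{d}\,\big(\|\nabla g\|+\|\nabla h\|\big),\tag{D.1}$$
where the gradients are taken on the domain shrunk by $d/2$.

One step with a fixed $d$ gives $\|g-\bar H\|\le C_0\kappa$ and $\|h\|\le C_0\kappa$. In all later steps, take $d=C_1\kappa$ with $C_1\ge1$. While $\|g-\bar H\|\le2C_0\kappa$ and $\|h\|\le C_0\kappa$, Cauchy's estimate bounds the gradients independently of $\kappa$ and $C_1$.

For large $C_1$, the displacement condition holds and (D.1) is at most $\|h\|/4$. Each step then changes $g$ by at most $\|h\|/4$ and at least halves $\|h\|$, so both bounds persist.

We can take a number of steps proportional to $1/\kappa$ while retaining a fixed neighborhood of $\mathcal D$. Afterward, $\|h\|=O(e^{-c'/\kappa})$. The displacements sum to $O(\kappa)$, so the composed substitution is invertible on a slightly smaller neighborhood.

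Let $\Lambda$ be the final $g$ composed with the inverse substitution. Its derivative along the flow is $\kappa$ times the Poisson bracket of $g$ and $h$, which is $O(e^{-c'/\kappa})$. Finally, $\Lambda-\bar H=O(\kappa)$ on a fixed complex neighborhood, and Cauchy's estimate gives the $C^2$ bound. ∎
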